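\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Self-binding and fission of quantum droplets in quasi-one-dimensional dipolar condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Quantum fluctuations allow a dipolar condensate to form self-bound droplets. In a waveguide these have been studied mainly where the homogeneous gas is attractive. We determine, without a variational approximation, which dipolar strengths and polarization angles allow self-binding in the quasi-one-dimensional extended Gross-Pitaevskii model. There is a second droplet region, in which the homogeneous gas is repulsive at every density and binding occurs below a critical Lee-Huang-Yang (LHY) strength. For side-by-side dipoles with $1<\varepsilon_{\rm dd}\le2$ we prove, at every subcritical LHY strength, that these droplets have a maximal atom number. Larger clouds undergo fission, and every periodic state has a higher energy per atom than the best droplet, which rules out a self-bound supersolid ground state. For weak fluctuations the same holds throughout the second region, and we obtain the asymptotically exact fission threshold.
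\end{abstract}
\maketitle

\section{Introduction}

Experiments with dysprosium and erbium have produced dipolar quantum droplets \cite{kadau,barbut,chomaz,schmitt}, in which the Lee-Huang-Yang (LHY) correction arrests the mean-field collapse \cite{lima,wachtler,baillie16}. In elongated traps the droplets can line up into a supersolid \cite{tanzi,bottcher,chomaz19}. When several droplets are released into a waveguide, each remains bound while they move apart \cite{barbut}.

Edmonds, Bland and Parker \cite{ebp} studied the quasi-one-dimensional extended Gross-Pitaevskii equation at arbitrary dipolar strength and polarization angle. They located its roton instabilities, drew a droplet phase diagram from the sign of the homogeneous chemical potential, and computed flat-top droplets whose length grows with the atom number. In their droplet region the dipolar tail is attractive. That regime has also been explored with other treatments of the fluctuations \cite{edler,oldziejewski,depalo} and, recently, with the transverse motion included \cite{schubert}.

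For a repulsive tail, solitons have been found numerically without the LHY term \cite{cuevas}, and supersolids have been computed at a prescribed mean density \cite{blakie,smith,ilg}. Simulations show that confinement along the dipoles favors several droplets over one \cite{baillie18}. On the other hand, crystals that bind themselves have been predicted for dipolar mixtures and polar molecules \cite{arazo,ciardi}. It is therefore natural to ask whether a single dipolar component in a waveguide can bind arbitrarily many atoms, for example as a chain of droplets joined by superfluid bridges. We know of no earlier proof either way.

Existence theorems are available for dipolar droplets in free space \cite{luo,triay}. Nonexistence at large mass is known for liquid drop and Thomas-Fermi-Dirac-von Weizs\"acker energies \cite{luotto,km,fkn}, and for a screened Hartree energy \cite{mmr}. From these works we take the idea of cutting a putative minimizer in two. With Coulomb repulsion the gain from a cut grows with the size of the system. In a waveguide the dipolar gain stays bounded, so the outcome depends on numerical constants.

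In this work we show that the model of Ref.~\cite{ebp} has a second droplet region, which the homogeneous criterion does not detect. Our main result is that droplets in this region undergo fission, under either of the conditions in Eq.~\eqref{cond}. The proof combines the cut with an exact balance of forces at the point of lowest density. All results are analytical.

Section~\ref{sec:model} introduces the model and its force balance. The phase diagram is obtained in Section~\ref{sec:phase}. Fission and its threshold are the subject of Section~\ref{sec:fis}, and Section~\ref{sec:conc} gives our conclusions. The longer estimates are in three appendices.

\section{\label{sec:model}Theoretical Model}
\subsection{Dipole-dipole Interactions}

The atoms have scattering length $a_s>0$ and relative dipolar strength $\varepsilon_{\rm dd}$ of either sign. They are polarized at an angle $\alpha$ to the axis of a round waveguide with frequency $\omega_\perp$ and oscillator length $a_\perp$. With the transverse motion frozen, the pair potential is \cite{sinha,deuretzbacher,ebp}
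\begin{equation}\label{pot}
V(x)=2\hbar\omega_\perp a_s\Big[(1+2\eta)\delta(x)-\frac{3\eta}{a_\perp}W\Big(\frac{x}{a_\perp}\Big)\Big],\qquad
\eta=\varepsilon_{\rm dd}\frac{1+3\cos2\alpha}{4}.
\end{equation}
Here $W(x)=R''(|x|)/2$, where $R(r)=\int_0^\infty e^{-t^2/2-rt}dt=\sqrt{\pi/2}\,e^{r^2/2}{\rm erfc}(r/\sqrt2)$. For $r\ge0$,
\begin{equation}
W(r)=\frac12\int_0^\infty t^2e^{-t^2/2-rt}dt=\frac12\int_0^\infty\frac{s^3e^{-s^2/2}}{(r^2+s^2)^{3/2}}ds .
\end{equation}
The second form follows by substituting $s^2=t^2+2rt$ in $R$, differentiating and integrating by parts.

By the first form, $W$ and $|W'|$ are decreasing and $W$ is log-convex on $r>0$. The Fourier transform obeys $0<\widehat W\le\widehat W(0)=1$. With $\lambda=\sqrt{8/\pi}$, log-convexity and Jensen's inequality for the second form give
\begin{equation}\label{Wb}
W(0)=1/\lambda,\qquad |W'|\le\lambda W,\qquad (r^2+4)^{-3/2}\le W(r)\le r^{-3}.
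\end{equation}
We also need $w(r)=\int_0^rW=rR(r)/2$, which satisfies
\begin{equation}\label{wb}
2w(r)\ge\frac{r}{1+r},\qquad 2w(r)\ge\frac\pi4\big(1-e^{-\lambda r}\big).
\end{equation}
These follow from Birnbaum's inequality $R(r)\ge2/(r+\sqrt{r^2+4})$ \cite{birnbaum} and from $W\ge e^{-\lambda r}/\lambda$, respectively.

\subsection{Beyond-Mean-Field Energy}

Most of our work concerns $\eta<-1/2$, where the contact part of Eq.~\eqref{pot} is attractive and the tail is repulsive. We measure length in $a_\perp$, energy per atom in $\hbar\omega_\perp$, and line density $n=|\psi|^2$ in $1/(6|\eta|a_s)$. The energy is then
\begin{equation}\label{en}
\mathcal E[\psi]=\int\Big[\tfrac12|\psi'|^2+F(n)+\tfrac12n\Phi\Big]dx,\qquad
F(n)=-\tfrac12bn^2+\tfrac25\Gamma n^{5/2},\qquad \Phi=W*n,
\end{equation}
with the two parameters
\begin{equation}\label{par}
b=\frac{2|\eta|-1}{3|\eta|}\in\big(0,\tfrac23\big),\qquad
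\Gamma=\frac{256}{15\pi}\,\frac{a_s}{a_\perp}\,\frac{\mathcal Q}{(6|\eta|)^{3/2}} .
\end{equation}
Reference~\cite{ebp} takes $\mathcal Q=1+3\varepsilon_{\rm dd}^2/2$. We use only $\mathcal Q>0$, so the real part of the full LHY coefficient \cite{lima} is also covered. The norm $N=\int n\,dx$ corresponds to $Na_\perp/(6|\eta|a_s)$ atoms. We write $\bar b=1-b$.

Let $E(N)$ be the infimum of the energy over $H^1(\mathbb R)$ at norm $N$. A \emph{ground state} attains this infimum, and a \emph{droplet} is a ground state of negative energy. Spreading a state out shows that $E\le0$, rescaling shows that $E$ is continuous, and placing two states far apart gives $E(N+N')\le E(N)+E(N')$. Hence $E$ is nonincreasing, and the lowest energy per atom is
\begin{equation}
e_*=\inf_N E(N)/N=\lim_{N\to\infty}E(N)/N .
\end{equation}
Up to a constant phase, a ground state is positive and solves
\begin{equation}\label{gpe}
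\tfrac12\psi''=\big[\nu+\Phi-bn+\Gamma n^{3/2}\big]\psi ,
\end{equation}
where $-\nu$ is the chemical potential. Since $E$ is nonincreasing, $\nu\ge0$. Evaluating Eq.~\eqref{gpe} at the maximum of $\psi$ gives $n\le(b/\Gamma)^2$.

\subsection{Force Balance}

Throughout, $\iint$ denotes integration over $y,z>0$. The dipolar force transmitted across a point $x$ has the Irving-Kirkwood form \cite{ik}
\begin{equation}
S(x)=\iint|W'(y+z)|\,n(x-y)\,n(x+z),
\end{equation}
and obeys $S'=n\Phi'$. Multiplying Eq.~\eqref{gpe} by $2\psi'$ and integrating from $-\infty$ gives
\begin{equation}\label{bal}
\tfrac12\psi'^2=(\nu+\Phi)n+F(n)-S=U(n)-\Sigma ,
\end{equation}
which states that the pressure vanishes. In the second form,
\begin{align}
U(n)&=\nu n+\tfrac12\bar bn^2+\tfrac25\Gamma n^{5/2},\\
\Sigma(x)&=S-n\Phi+\tfrac12n^2=\iint|W'(y+z)|\,[n(x-y)-n(x)]\,[n(x+z)-n(x)].\label{sig}
\end{align}
The relation $\Sigma'=n'(n-\Phi)$ holds for any bounded Lipschitz density. Since $S\ge0$, Eqs.~\eqref{gpe} and \eqref{bal} imply
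\begin{equation}\label{log}
(\psi'/\psi)^2\le2[\nu+\Phi+F(n)/n],\qquad
(\ln\psi)''=-bn+\tfrac65\Gamma n^{3/2}+2S/n\ge-bn .
\end{equation}

\section{\label{sec:phase}Self-Binding Analysis}
\subsection{Flat-Top States}

The local energy per atom $F(n)/n$ takes its minimum $-\nu_s$ at $n_s=(5b/6\Gamma)^2$, with $\nu_s=bn_s/6$. In terms of $s=\sqrt{n/n_s}$,
\begin{equation}\label{Us}
U_s(n)\equiv F(n)+\nu_sn=\nu_sn(1-s)^2(1+2s).
\end{equation}
The kink defined by $\varphi'=-\sqrt{2U_s(\varphi^2)}$ has the surface energy
\begin{equation}
\sigma=\int_0^{\sqrt{n_s}}\sqrt{2U_s(\varphi^2)}\,d\varphi=\frac{3+\sqrt3}{35}\sqrt b\,n_s^{3/2}.
\end{equation}
The trial state $\varphi(|x|-L)$ takes every norm as $L$ ranges over $\mathbb R$. We place $p$ equal copies far apart and use $W\le1/\lambda$ to obtain
\begin{equation}\label{trial}
E(N)+\nu_sN\le2p\sigma+\frac{N^2}{2\lambda p},\qquad p=1,2,\dots
\end{equation}
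Optimizing over $N$ gives $-e_*\ge\nu_s-2\sqrt{\sigma/\lambda}$. With $\Gamma=\gamma b^{5/2}$ this implies
\begin{equation}\label{bind}
-e_*\ge\frac{0.1157-0.4429\sqrt\gamma}{\gamma^2b^2}.
\end{equation}

\subsection{Density Peaks}

We say that $f$ \emph{dominates} $\tilde f$ if $\int_0^yf\ge\int_0^y\tilde f$ for all $y>0$. Integration by parts then gives $\int_0^\infty Kf\ge\int_0^\infty K\tilde f$ for every nonnegative decreasing $K$.

Suppose that $\psi'(x_1)=0$. Put $h=n(x_1)$ and $k=\sqrt{bh}$, and let $M(y)$ be the norm between $x_1$ and $x_1\pm y$, for either sign. Equation~\eqref{log} gives $M''\ge-2bMM'$, so that $M'+bM^2\ge h$ and
\begin{equation}\label{tanh}
M(y)\ge(k/b)\tanh ky .
\end{equation}
On each side of $x_1$ the density therefore dominates the bright soliton $h\,{\rm sech}^2ky$.

If $x_1$ is the global maximum, then $0\le h-n$ is dominated by $h\tanh^2ky$ on both sides. Equation~\eqref{sig} yields $\Sigma(x_1)\le h^2[1-J(k)]/2$, where
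\begin{equation}\label{J}
J(k)=1-2\iint|W'(y+z)|\tanh^2ky\,\tanh^2kz=\big\langle2w(X+X')\big\rangle .
\end{equation}
The average is over independent variables with ${\rm Prob}(X>y)={\rm sech}^2ky$, and $J$ decreases with $k$. The balance $U(h)=\Sigma(x_1)$ now gives
\begin{equation}\label{peak}
\nu+\tfrac25\Gamma h^{3/2}\le\tfrac12h\,[b-J(k)].
\end{equation}
The sum $r=X+X'$ has $\langle r\rangle=2/k$ and $\langle r^2\rangle=(2+4\ln2)/k^2$. By Eq.~\eqref{wb} and the Cauchy-Schwarz inequality, $J\ge\langle r\rangle^2/\langle r+r^2\rangle\ge2/(k+2.4)$. Thus $k>2/b-2.4$, and every ground state satisfies
\begin{equation}\label{nec}
N\ge\frac{2k}{b}>\frac{4-4.8b}{b^2},\qquad
\Gamma\le\frac{5\sqrt b}{4}\max_k\frac1k\Big(b-\frac{2}{k+2.4}\Big)=\frac{5b^{5/2}}{4(\sqrt2+\sqrt{2-2.4b})^2}<0.3\,b^{5/2}.
\end{equation}

\subsection{Droplet Phases}

The $(\varepsilon_{\rm dd},\alpha)$ plane divides into three regions.

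For $-1/2\le\eta\le1$ \emph{there are no droplets}. The Fourier transform of the bracket in Eq.~\eqref{pot} lies between $1+2\eta$ and $1-\eta$, so the energy is positive.

For $\eta>1$ \emph{there is a droplet at every atom number and every LHY strength}. This region contains the droplets of Ref.~\cite{ebp}, and the argument is standard. A state of large width $L$ has interaction energy proportional to $(1-\eta)/L$ and other energies $O(L^{-3/2})$, so $E(N)<0$. By rearrangement \cite{ll}, a minimizing sequence can be taken symmetric and decreasing. A subsequence then converges in $L^4$ and $L^5$ to a state of norm $N'\le N$ and energy at most $E(N)$. If $N'<N$, this contradicts $E(N)\le E(N')+E(N-N')<E(N')$.

For $\eta<-1/2$ we use concentration-compactness \cite{lions}. If $E(N)<0$, a minimizing sequence is bounded in $H^1$ and cannot tend to zero uniformly. After translation it has a weak limit $\psi_1$ of norm $N_1>0$. The Brezis-Lieb splitting \cite{bl} gives $E(N)\ge\mathcal E[\psi_1]+E(N-N_1)$. By subadditivity equality holds and $\psi_1$ is a ground state. We repeat this step while the remaining energy is negative. Equation~\eqref{nec} bounds the norms from below, so the process stops, and
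\begin{equation}\label{dec}
E(N)=\sum_{i=1}^p\mathcal E[\psi_i],\qquad\sum_{i=1}^pN_i\le N .
\end{equation}
These fragments minimize their total energy subject to a total norm of at most $N$. They therefore share one value of $\nu$, which vanishes if $\sum N_i<N$. At least one of them is a droplet.

Droplets thus exist exactly when $e_*<0$. Since $\mathcal E$ increases linearly with $\Gamma$, Eqs.~\eqref{bind} and \eqref{nec} give the following result. \emph{For $\eta<-1/2$, a droplet exists at some atom number if and only if $\Gamma<\Gamma_c(b)$, where}
\begin{equation}\label{Gc}
0.068\,b^{5/2}<\Gamma_c(b)<0.3\,b^{5/2}.
\end{equation}
The homogeneous chemical potential here is $\bar bn+\Gamma n^{3/2}>0$, which is why this region is absent from the droplet diagram of Ref.~\cite{ebp}. For example, that work uses $\varepsilon_{\rm dd}=2$ and $a_s/a_\perp=10^{-3}$ at $\alpha=0$. Turning the dipoles to $\alpha=\pi/2$ gives $b=1/3$ and $\Gamma\simeq0.040\,b^{5/2}$, so droplets exist there too.

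\section{\label{sec:fis}Droplet Fission}
\subsection{Large Droplets}

We now come to the main result. \emph{Let $\eta<-1/2$ and $0<\Gamma<\Gamma_c$, and suppose that}
\begin{equation}\label{cond}
b\le1/3\qquad\text{or}\qquad|e_*|\ge16/\pi .
\end{equation}
\emph{Then there is a finite $N_{\max}(b,\Gamma)$ above which no ground state exists. Moreover, every periodic state, of any period and mean density, has energy per atom strictly greater than $e_*$.}

The first condition means $\eta\ge-1$, that is, $1<\varepsilon_{\rm dd}\le2$ for side-by-side dipoles. By Eq.~\eqref{bind}, the second holds for every $b<2/3$ when $\Gamma\le0.058\,b^{5/2}$.

The proof uses two ways of cutting a state. The repulsion across a window of half-width $\ell$ about $x_0$ is
\begin{equation}
D_\ell(x_0)=\int_\ell^\infty\!\!\int_\ell^\infty W(y+z)\,n(x_0-y)\,n(x_0+z)\,dy\,dz .
\end{equation}
First, split a ground state into $\psi\cos\theta$ and $\psi\sin\theta$, with $\theta$ rising linearly from $0$ to $\pi/2$ across the window. Separating the two parts cannot lower the total energy, and it does not raise the LHY energy. If $\hat n$ is the largest density in the window, it follows that
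\begin{equation}\label{ims}
D_\ell(x_0)\le\frac{\pi^2\hat n}{16\ell}+\frac{b\ell\hat n^2}{2}.
\end{equation}

Second, cut sharply at $x=0$, where the density is $n_0$. Attach to each half the tail $t(y)=\sqrt{n_0}\,e^{-\kappa y}$, and separate the halves. The quantity $\mathcal E+\nu N$ does not decrease precisely when
\begin{equation}\label{cut}
D_0(0)\le2\int_0^\infty\Big[\tfrac12t'^2+\nu t^2+F(t^2)\Big]dy+\iint t^2(y)\Big\{W(y-z)t^2(z)+W(y+z)[n(z)+n(-z)]\Big\}.
\end{equation}

We call a bounded positive solution of Eqs.~\eqref{gpe} and \eqref{bal} with $\nu=|e_*|$ an \emph{extended state} if $n(x)\ge n(0)=n_0>0$ for all $x$ and Eq.~\eqref{cut} holds for every $\kappa>0$. Appendix~\ref{app:ext} shows that an extended state exists if there are ground states of arbitrarily large norm, or if a periodic state has energy per atom at most $e_*$. It remains to exclude extended states.

\subsection{The Density Minimum}

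Write the density of an extended state as $n=n_0+u$, with $u\ge0$, and define
\begin{equation}
\Delta=\iint W(y+z)\,u(-y)\,u(z),\qquad q=\tfrac12\bar bn_0+\tfrac25\Gamma n_0^{3/2}.
\end{equation}
At the minimum, Eq.~\eqref{bal} reads $U(n_0)=\Sigma(0)$. Since $|W'|\le\lambda W$, this bounds the repulsion from below:
\begin{equation}\label{low}
n_0(\nu+q)\le\lambda\Delta .
\end{equation}

The cut bounds it from above. With $\Psi(y)=\int_y^\infty W$, the left side of Eq.~\eqref{cut} is
\begin{equation}
D_0(0)=\Delta+\int_0^\infty\Psi(y)\big\{n_0^2+n_0[u(y)+u(-y)]\big\}dy .
\end{equation}
Because $t^2\le n_0$, the terms linear in $u$ are no larger on the right side than on the left. Also $\iint W(y-z)t^2(y)t^2(z)\le\int_0^\infty(1-\Psi)t^4dy$. The remaining terms in $\Psi$ combine into $-\int_0^\infty\Psi(n_0-t^2)^2dy\le0$, which leaves
\begin{equation}
\Delta\le2\int_0^\infty\Big[\tfrac12t'^2+U(t^2)\Big]dy\le n_0\Big[\frac\kappa2+\frac{2\nu+q}{2\kappa}\Big].
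\end{equation}
Choosing $\kappa^2=2\nu+q$ gives
\begin{equation}\label{up}
\Delta\le n_0\sqrt{2\nu+q}.
\end{equation}

Equations~\eqref{low} and \eqref{up} imply $\Delta^2\le2\lambda n_0\Delta-\bar bn_0^3/2$. Hence
\begin{equation}\label{quad}
n_0\le2\lambda^2/\bar b,\qquad \Delta\le n_0\Big(\lambda+\sqrt{\lambda^2-\bar bn_0/2}\Big)\le2\lambda n_0 .
\end{equation}
Inserting this in Eq.~\eqref{low} gives $|e_*|=\nu<2\lambda^2=16/\pi$. This proves the result under the second condition in Eq.~\eqref{cond}.

Close to $\Gamma_c$ the binding energy is arbitrarily small, and more information is needed. Appendix~\ref{app:val} shows that, for $b\le1/3$, the peaks on the two sides of the minimum are both heavy and close. Their repulsion exceeds the upper bounds \eqref{up} and \eqref{quad} for every $n_0$ and every $\nu\ge0$. This completes the proof.

By Eq.~\eqref{dec}, the lowest energy of a large cloud is therefore reached by separate fragments with norms between $(4-4.8b)/b^2$ and $N_{\max}$. Since $E(N)/N\to e_*<0$, their number grows linearly with $N$. Equation~\eqref{dec} also shows that $e_*$ is the minimum of $E(N)/N$ on this compact interval. Decomposing at a minimizing $N$ gives a finite droplet whose energy per atom is $e_*$.

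\subsection{Fission Threshold}

The trial energies \eqref{trial} for one and two droplets cross at
\begin{equation}\label{Nf}
N_f=\sqrt{8\lambda\sigma}=C_f\,\frac{b^{7/4}}{\Gamma^{3/2}},\qquad
C_f^2=\frac{8(3+\sqrt3)}{35}\Big(\frac56\Big)^3\sqrt{\frac8\pi},\qquad C_f\simeq0.9994 .
\end{equation}
For weak fluctuations this is the true threshold. \emph{Fix $0<b<2/3$ and $0<\delta<1/2$. For all sufficiently small $\Gamma$, a droplet exists at every $N$ between $\delta N_f$ and $(1-\delta)N_f$, and no ground state exists for $N\ge(1+\delta)N_f$.} The proof is in Appendix~\ref{app:thr}. By Eq.~\eqref{par}, at fixed $\varepsilon_{\rm dd}$ and $\alpha$ the maximal atom number scales as $(a_\perp/a_s)^{5/2}$.

\section{\label{sec:conc}Conclusions and Outlook}

We have classified self-binding in the quasi-one-dimensional dipolar model by the parameter $\eta$. Droplets exist at all atom numbers for $\eta>1$, and do not exist for $-1/2\le\eta\le1$. They return for $\eta<-1/2$ when the LHY strength is below a critical value of order $b^{5/2}$. Under either condition in Eq.~\eqref{cond} these droplets have a maximal size, and no periodic state matches the energy per atom of the best one. For weak fluctuations the maximal size is given by Eq.~\eqref{Nf}.

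One part of the fission problem remains open, namely $\eta<-1$ with $0<|e_*|<16/\pi$. It lies within the strip $0.058<\Gamma/b^{5/2}<0.3$. Our results concern global minimizers, so metastable droplets above $N_{\max}$ are not excluded.

The results are exact statements about the reduced model. In the second region the interaction energies can exceed the transverse level spacing: for $b\le1/3$, Eq.~\eqref{nec} gives $bh>12$. A quantitative comparison with experiment will thus require the transverse profile to relax \cite{blakie,smith}. Extending the force balance to that setting is a natural next step.

\appendix
\section{\label{app:ext}Extended States}

Here we construct the extended state used in Sec.~\ref{sec:fis}. Let $\psi_j$ be ground states with norms $N_j\to\infty$. The positive constants $c,C$ depend only on $b$ and $\Gamma$.

\emph{Chemical potential.} The function $f_j(\tau)=\mathcal E[\sqrt\tau\psi_j]/(\tau N_j)$ is at least $e_*$, and $f_j(1)\to e_*$. Only the LHY term contributes to $f_j''$, which is bounded near $\tau=1$ because $n\le(b/\Gamma)^2$. Hence $f_j'(1)\to0$ and $\nu_j=-f_j(1)-f_j'(1)\to|e_*|$. Equations~\eqref{gpe} and \eqref{log} then give $|\psi_j'/\psi_j|\le C$ and $|\psi_j''|\le C$.

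\emph{No long gaps.} Put $n_1=|e_*|/(4b)$. For large $j$ we have $\psi_j''\ge|e_*|\psi_j$ wherever the density is below $n_1$. Let $I_j$ be the smallest interval containing all points with density at least $n_1$. The state decays exponentially outside $I_j$, so $|I_j|\to\infty$.

Consider a maximal subinterval of $I_j$, of length $d>2$, on which the density is below $n_1$. Within unit distance of its center the density is at most $Ce^{-cd}$. By the bound on $\psi_j'/\psi_j$, a norm of at least $c$ lies within unit distance beyond each end. Equations~\eqref{Wb} and \eqref{ims} with $\ell=1$ give $cd^{-3}\le Ce^{-cd}$, so $d\le C$. It follows that $\psi_j\ge c$ throughout $I_j$.

\emph{The limit.} Consider all subsequential limits in $C^1_{\rm loc}$ of translates $\psi_j(x+z_j)$, where $z_j\in I_j$ and its distance from the ends of $I_j$ diverges. This set is nonempty, compact and translation invariant. A member that minimizes $\psi(0)$ therefore has $n(x)\ge n(0)>0$. Equations~\eqref{gpe} and \eqref{bal} pass to the limit by dominated convergence, since $W$ and $r|W'|$ are integrable.

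\emph{The cut.} For this member, cut $\psi_j$ at $z_j$ and attach the tails $\psi_j(z_j)e^{-\kappa y}$. The two pieces $\psi_\pm$ have total norm $N_j+m_j$, with $m_j\le C$. Each term of the energy changes by a bounded amount, because $rW$ is integrable. The function $G(\tau)=\mathcal E[\sqrt\tau\psi_+]+\mathcal E[\sqrt\tau\psi_-]$ thus has $G'(1)=-\nu_jN_j+O(1)$ and $G''=O(N_j)$. At $\tau=N_j/(N_j+m_j)$ subadditivity gives $G(\tau)\ge\mathcal E[\psi_j]$. Hence
\begin{equation}
\mathcal E[\psi_+]+\mathcal E[\psi_-]-\mathcal E[\psi_j]+\nu_jm_j\ge-C/N_j ,
\end{equation}
where $C$ may now depend on $\kappa$. The limit of this inequality is Eq.~\eqref{cut}.

\emph{Periodic states.} Truncating a periodic state after many cells shows that its energy per atom is at least $e_*$. Suppose that equality holds. Then $|\psi|$ minimizes $\mathcal E+|e_*|N$ per cell over all profiles and periods, with minimum zero. It is therefore a positive solution of Eq.~\eqref{gpe} with $\nu=|e_*|$, and Eq.~\eqref{bal} holds up to an additive constant. The derivative of the cell functional under $\psi(x)\to\psi(x/\tau)$, at $\tau=1$, is
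\begin{equation}
\int_{\rm cell}\big[-\tfrac12\psi'^2+(\nu+\Phi)n+F(n)-S\big]dx .
\end{equation}
It must vanish, so the constant is zero.

Now place a density minimum at the origin, keep $K$ cells starting there, and attach a tail at each end. This finite state has $\mathcal E+|e_*|N\ge0$. As $K\to\infty$, that quantity tends to the right side of Eq.~\eqref{cut} minus the left side. The periodic state is therefore an extended state.

\section{\label{app:val}Peaks Adjacent to the Minimum}

Here we show that no extended state exists for $b\le1/3$. Since $\bar b\ge2/3$, Eq.~\eqref{quad} gives
\begin{equation}\label{B0}
n_0\le24/\pi,\qquad\Delta\le\min\big\{2\lambda n_0,\ \tfrac{32}{9}\lambda^3\big\}.
\end{equation}
The last constant is the maximum of $n_0(\lambda+\sqrt{\lambda^2-n_0/3})$. We work on $x>0$; the same estimates hold on $x<0$.

\emph{Height of the first peak.} Because $\Phi\ge n_0$, we have $\psi''(0)>0$. The density cannot increase forever, since at a finite limit Eq.~\eqref{gpe} would give $\psi''$ a positive limit. Let $x_1>0$ be the first zero of $\psi'$, and put $h=n(x_1)$ and $k=\sqrt{bh}$. From $\psi''(x_1)\le0$ we get $n_0\le\Phi(x_1)\le bh$.

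By Eq.~\eqref{log}, the quantity $(\psi'/\psi)^2+bn$ increases on $[0,x_1]$. Hence, on that interval,
\begin{equation}\label{B1}
\psi'/\psi\le\sqrt{b(h-n)},\qquad n(x)\ge h\,{\rm sech}^2k(x_1-x).
\end{equation}
Define a comparison density $\tilde n$ equal to $n_0$ for $x<0$, to $n$ on $[0,x_1]$, and to $h\,{\rm sech}^2k(x-x_1)$ for $x>x_1$. Let $\tilde\Phi$ and $\tilde\Sigma$ be computed from $\tilde n$. Equation~\eqref{tanh} gives $\Phi\ge\tilde\Phi$ on $[0,x_1]$. Equation~\eqref{sig} gives $\tilde\Sigma(0)=0$, and Eq.~\eqref{B1} gives $\tilde\Sigma(x_1)\le h^2[1-J(k)]/2$. Since $\psi'$ vanishes at both ends,
\begin{equation}
0=\int_0^{x_1}n'\big[\nu+\Phi+F'(n)\big]dx\ge\int_0^{x_1}n'(\tilde\Phi-bn)\,dx=\tfrac12\bar b(h^2-n_0^2)-\tilde\Sigma(x_1).
\end{equation}
Therefore
\begin{equation}\label{B2}
J(k)\le\tfrac13+\tfrac23(n_0/h)^2 .
\end{equation}

Jensen's inequality gives $\int_0^\infty e^{-\lambda y}{\rm sech}^2ky\,dy\ge2^{-\lambda/k}/k$. With the second bound in Eq.~\eqref{wb}, this yields
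\begin{equation}
J(k)\ge\frac\pi4\Big[1-\Big(1-\frac\lambda k2^{-\lambda/k}\Big)^2\Big],\qquad J(3.9)>0.409,\qquad J(4.9)>0.355 .
\end{equation}
As $n_0/h\le1/3$, Eq.~\eqref{B2} gives $J(k)<0.408$, so $k>3.9$. Then $n_0/h\le(24/\pi)/(3k^2)<0.168$, and Eq.~\eqref{B2} improves to $J(k)<0.353$. We conclude that
\begin{equation}
k>4.9,\qquad k/b>14.7,\qquad h>72 .
\end{equation}

\emph{Norm near the peak.} Let $a\in(0,x_1)$ be the point where $n=24$. We claim that
\begin{equation}\label{box}
\int_a^{a+y}n\,dx\ge24y\qquad(0\le y\le1.1).
\end{equation}
This is clear for $y\le l\equiv x_1-a$. The norm on $[a,x_1]$ is at least $24l$, and by Eq.~\eqref{B1} it is also at least $\sqrt{(h-24)/b}>12$. For $y>l$, Eq.~\eqref{tanh} thus bounds the left side below by
\begin{equation}
\max\{12,24l\}+14.7\tanh[4.9(y-l)] .
\end{equation}
This is concave in $y$, so it suffices to check $y=1.1$. For $l\le0.5$ it is at least $12+14.7\tanh2.94>26.6$. For $l\ge0.5$ we use $14.7\tanh4.9v\ge24v$, valid for $0\le v\le0.6$. This proves Eq.~\eqref{box}.

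\emph{Distance to the peak.} For $0\le x\le a$, monotonicity and Eq.~\eqref{box} give $\int_x^{x+y}u\ge yu(x)$ for $y\le1.1$. Hence $(W*u)(x)\ge w(1.1)u(x)$, where $w(1.1)=0.3425\ldots>b+0.009$. The bracket in Eq.~\eqref{gpe} is then at least $A/2+0.009u$, with
\begin{equation}
A=2\big(\nu+\bar bn_0+\Gamma n_0^{3/2}\big),\qquad\tau\equiv n_0/A\le3/4 .
\end{equation}
Integration gives $\psi'^2\ge Au+0.009u^2$. Substituting $\psi=\sqrt{n_0}\cosh\theta$, and writing $\epsilon=0.009\tau$ and $\theta_1={\rm arcosh}\sqrt{24/n_0}$, we find
\begin{equation}\label{B3}
a\sqrt A\le\int_0^{\theta_1}\frac{d\theta}{\sqrt{1+\epsilon\sinh^2\theta}}\le\min\big\{\theta_1,\ 3.76\,\tau^{-2/15}\big\}.
\end{equation}
For the second bound, note that $1+\epsilon\sinh^2\theta\ge(1-\epsilon/2)(1+\epsilon e^{2\theta}/4)$. The integral is therefore at most
\begin{equation}
\frac{{\rm arsinh}(2/\sqrt\epsilon)}{\sqrt{1-\epsilon/2}}\le1.0017\big(3.743-\tfrac12\ln\tau\big)\le3.76\big(1-\tfrac2{15}\ln\tau\big)\le3.76\,\tau^{-2/15}.
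\end{equation}

Since $2\nu+q\le A-n_0$, Eq.~\eqref{up} gives $\Delta\le A^{3/2}\tau\sqrt{1-\tau}$. We have $\tau^{1/3}(1-\tau)^{1/6}\le0.7275$ and $\tau^{1/5}(1-\tau)^{1/6}\le0.777$, with the maxima at $\tau=2/3$ and $\tau=6/11$. Combining these with Eq.~\eqref{B3} eliminates $\nu$ and $\Gamma$:
\begin{equation}\label{B4}
2a\Delta^{1/3}\le\min\{1.455\,\theta_1,\ 5.85\}.
\end{equation}

\emph{Contradiction.} From now on $a$ denotes the larger of the two distances found on the two sides. By Eq.~\eqref{box}, the excess density beyond each of the two points dominates a box of height $24-n_0$ and length $1.1$. Convexity of $W$ gives $\Delta\ge[1.1(24-n_0)]^2W(2a+1.1)$. With Eq.~\eqref{Wb} this becomes
\begin{equation}\label{B5}
[1.1(24-n_0)]^{4/3}\le\big(2a\Delta^{1/3}+1.1\Delta^{1/3}\big)^2+4\Delta^{2/3}.
\end{equation}
Table~\ref{tab} bounds both sides using Eqs.~\eqref{B0} and \eqref{B4}. Equation~\eqref{B5} fails on the whole allowed range of $n_0$, so no extended state exists.

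\begin{table}[h]
\caption{\label{tab}Bounds on the two sides of Eq.~\eqref{B5}. Each entry uses the less favorable end of the interval and is rounded in the safe direction.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Range of $n_0$&$\Delta^{1/3}\le$&$2a\Delta^{1/3}\le$&Right side $\le$&Left side $\ge$\\\hline
$(0,\,1.5]$&1.69&5.85&70.9&72.1\\
$[1.5,\,5]$&2.44&3.01&56.3&57.5\\
$[5,\,24/\pi]$&2.44&2.07&46.5&47.1
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{app:thr}Weak Quantum Fluctuations}

Here we prove that Eq.~\eqref{Nf} is the threshold. Let $\Gamma\to0$, so that $n_s\to\infty$ and $N_f$ is of order $n_s^{3/4}$. Constants may depend on $b$ and $\delta$, and all estimates are uniform in $N\ge\delta N_f$.

Equation~\eqref{trial} with $p=\lceil N/N_f\rceil$ gives $E(N)+\nu_sN\le CNn_s^{3/4}$, so $E(N)<0$. Take any decomposition \eqref{dec}; a ground state of norm $N$, if there is one, is a decomposition with $p=1$. Writing $N'=\sum N_i$, we have
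\begin{equation}\label{C1}
\nu_s(N-N')+\sum_i\int\Big[\tfrac12\psi_i'^2+U_s(n_i)+\tfrac12n_i\Phi_i\Big]dx=E(N)+\nu_sN\le CNn_s^{3/4}=o(\nu_sN).
\end{equation}
All terms on the left are nonnegative, and $n_i\le(b/\Gamma)^2=1.44n_s$.

\emph{Surface energy.} Multiplying Eq.~\eqref{gpe} by $\psi_i$ and integrating gives
\begin{equation}
(\nu_s-\nu)N'=\sum_i\int\Big[\tfrac12\psi_i'^2+n_i\Phi_i+\nu_sn_i(1-s_i)(1+s_i-5s_i^2)\Big]dx,\qquad s_i=\sqrt{n_i/n_s}.
\end{equation}
By Eqs.~\eqref{Us} and \eqref{C1} and the Cauchy-Schwarz inequality, the right side is $o(\nu_sN)$. Thus $\nu/\nu_s\to1$. In particular $\nu>0$, so $N'=N$.

At the maximum $h$ of any fragment, Eq.~\eqref{peak} gives $U_s(h)/h\le\nu_s-\nu$, so $h/n_s\to1$. The usual interface bound $\psi'^2/2+U_s\ge|\psi'|\sqrt{2U_s}$ \cite{modica} then shows that the first two terms in the integral of Eq.~\eqref{C1} contribute at least $2\sigma[1-o(1)]$ for each fragment.

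\emph{One core per fragment.} Suppose that a fragment has a local minimum $n_0\le n_s/2$ at $x_0$. Equations~\eqref{Wb} and \eqref{bal} give
\begin{equation}
\lambda D_0(x_0)\ge S(x_0)\ge U_s(n_0)-(\nu_s-\nu)n_0\ge cn_0n_s .
\end{equation}
Choose $\ell=n_s^{-1/2}$. By Eq.~\eqref{log}, $|\psi'/\psi|\le C\sqrt{n_s}$, so $n\le Cn_0$ in the window $|x-x_0|\le\ell$. Equation~\eqref{ims} gives $D_\ell\le Cn_0\sqrt{n_s}$. The difference $D_0-D_\ell$ is at most the integral of $n\Phi$ over the window, which obeys the same bound. This is a contradiction for large $n_s$.

The set where $n_i\ge n_s/2$ is therefore a single interval, which we call the core. Outside the cores $U_s\ge c\nu_sn$, so Eq.~\eqref{C1} shows that the core norms $m_i$ add up to $N[1-o(1)]$. The length of core $i$ is between $m_i/(1.44n_s)$ and $2m_i/n_s$. Consequently
\begin{equation}\label{C2}
\int n_i\Phi_i\,dx\ge m_i^2\,W(2m_i/n_s),\qquad\int n_i\Phi_i\,dx\ge c\,m_i\min\{m_i,n_s\}.
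\end{equation}

\emph{Counting fragments.} If $N\le CN_f$, the core lengths tend to zero. The first bound in Eq.~\eqref{C2}, with $\sum m_i^2\ge(\sum m_i)^2/p$, gives
\begin{equation}\label{C3}
E(N)+\nu_sN\ge[1-o(1)]\Big(2p\sigma+\frac{N^2}{2\lambda p}\Big).
\end{equation}
Suppose that a ground state of norm $N$ exists, and take $p=1$. Equation~\eqref{C1} and the second bound in Eq.~\eqref{C2} force $N\le CN_f$. Comparing Eq.~\eqref{C3} with the two-droplet trial energy \eqref{trial} gives $N\le[1+o(1)]N_f$.

Conversely, let $N\le(1-\delta)N_f$ and suppose that $p\ge2$. The last factor in Eq.~\eqref{C3} exceeds the one-droplet trial value by at least $2\sigma(p-1)[1-(1-\delta)^2]$, which is impossible for small $\Gamma$. Hence $p=1$, and the single fragment is a droplet of norm $N$.

\begin{thebibliography}{99}
\bibitem{kadau}H. Kadau \emph{et al.}, Nature \textbf{530}, 194 (2016).
\bibitem{barbut}I. Ferrier-Barbut \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 215301 (2016).
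\bibitem{chomaz}L. Chomaz \emph{et al.}, Phys. Rev. X \textbf{6}, 041039 (2016).
\bibitem{schmitt}M. Schmitt \emph{et al.}, Nature \textbf{539}, 259 (2016).
\bibitem{lima}A. R. P. Lima and A. Pelster, Phys. Rev. A \textbf{84}, 041604(R) (2011).
\bibitem{wachtler}F. W\"achtler and L. Santos, Phys. Rev. A \textbf{93}, 061603(R) (2016).
\bibitem{baillie16}D. Baillie, R. M. Wilson, R. N. Bisset, and P. B. Blakie, Phys. Rev. A \textbf{94}, 021602(R) (2016).
\bibitem{tanzi}L. Tanzi \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 130405 (2019).
\bibitem{bottcher}F. B\"ottcher \emph{et al.}, Phys. Rev. X \textbf{9}, 011051 (2019).
\bibitem{chomaz19}L. Chomaz \emph{et al.}, Phys. Rev. X \textbf{9}, 021012 (2019).
\bibitem{ebp}M. J. Edmonds, T. Bland, and N. G. Parker, \emph{Quantum droplets of quasi-one-dimensional dipolar Bose-Einstein condensates}, arXiv:2002.07958.
\bibitem{edler}D. Edler \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 050403 (2017).
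\bibitem{oldziejewski}R. O{\l}dziejewski, W. G\'orecki, K. Paw{\l}owski, and K. Rz\c{a}\.zewski, arXiv:1908.00108.
\bibitem{depalo}S. De Palo, E. Orignac, and R. Citro, arXiv:2202.12071.
\bibitem{schubert}M. Schubert, T. Bland, M. J. Mark, F. Ferlaino, and S. M. Reimann, arXiv:2601.22955.
\bibitem{cuevas}J. Cuevas, B. A. Malomed, P. G. Kevrekidis, and D. J. Frantzeskakis, arXiv:0904.1833.
\bibitem{blakie}P. B. Blakie, D. Baillie, L. Chomaz, and F. Ferlaino, Phys. Rev. Research \textbf{2}, 043318 (2020).
\bibitem{smith}J. C. Smith, D. Baillie, and P. B. Blakie, arXiv:2212.07607.
\bibitem{ilg}T. Ilg and H. P. B\"uchler, arXiv:2211.17178.
\bibitem{baillie18}D. Baillie and P. B. Blakie, Phys. Rev. Lett. \textbf{121}, 195301 (2018).
\bibitem{arazo}M. Arazo \emph{et al.}, arXiv:2303.02087.
\bibitem{ciardi}M. Ciardi, K. R. Pedersen, T. Langen, and T. Pohl, arXiv:2504.02682.
\bibitem{luo}Y. Luo and A. Stylianou, arXiv:1806.00697.
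\bibitem{triay}A. Triay, arXiv:1904.10672.
\bibitem{luotto}J. Lu and F. Otto, Commun. Pure Appl. Math. \textbf{67}, 1605 (2014).
\bibitem{km}H. Kn\"upfer and C. B. Muratov, arXiv:1206.7078.
\bibitem{fkn}R. L. Frank, R. Killip, and P. T. Nam, Lett. Math. Phys. \textbf{106}, 1033 (2016).
\bibitem{mmr}D. Mazzoleni, R. Moraschi, and B. Ruffini, arXiv:2606.16503.
\bibitem{sinha}S. Sinha and L. Santos, Phys. Rev. Lett. \textbf{99}, 140406 (2007).
\bibitem{deuretzbacher}F. Deuretzbacher, J. C. Cremon, and S. M. Reimann, Phys. Rev. A \textbf{81}, 063616 (2010).
\bibitem{birnbaum}Z. W. Birnbaum, Ann. Math. Stat. \textbf{13}, 245 (1942).
\bibitem{ik}J. H. Irving and J. G. Kirkwood, J. Chem. Phys. \textbf{18}, 817 (1950).
\bibitem{ll}E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (AMS, Providence, 2001).
\bibitem{lions}P.-L. Lions, Ann. Inst. H. Poincar\'e C \textbf{1}, 109 (1984).
\bibitem{bl}H. Brezis and E. H. Lieb, Proc. Am. Math. Soc. \textbf{88}, 486 (1983).
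\bibitem{modica}L. Modica, Arch. Ration. Mech. Anal. \textbf{98}, 123 (1987).
\end{thebibliography}
\end{document}
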